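# Gauss-type formulas for link maps via Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov expressed twice the triple $\mu$-invariant of a link map as the degree of a map of configuration spaces. We derive this theorem, in full generality, from one application of Stokes' formula. The map is given by a closed expression, and the factor 2 is a winding number. His companion formula for Koschorke's $\beta$-invariant fails as stated for $k=2,4,8$, because the degree in it is always zero. We correct it and prove the corrected formula.

## Introduction

Two disjoint closed curves in $\mathbb R^3$ determine a map from the torus to the sphere of directions, whose degree is their linking number. Melikhov [M] proposed formulas of this kind for two subtler invariants of link maps. The principal one [M; Theorem 2.5] associates to a three-component link map a family of maps of configuration spaces, parametrized by the surface of a cube and called *hexagonal*. It asserts that the degree $\mu^*$ of this family is a link homotopy invariant and equals $2\mu$.

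**Earlier work.** The proof in [M] builds the hexagonal family edge by edge and face by face. It obtains invariance from a Pontryagin–Thom argument modelled on a separate bordism proof of the invariance of $\mu$, and finally compares the family with a cube of null-homotopies. We know of no other proof of this theorem.

There are other ways to read $\mu$ from configuration spaces. Koschorke [Ko2] uses Whitehead products. For classical links, DeTurck et al. [DG] identify $2\mu$ with a Pontryagin invariant, by induction on delta moves. Closest to our argument is Komendarczyk's integral over the 3-torus [Km; Key Lemma], which is identified with $\pm\mu$ by means of Whitehead products. Our class $c(f)$ is an integer-valued relative of that integral. Both are instances of Steenrod's functional product [St]; compare [SW].

**Outline of the paper and discussion.** In §1 we observe that the relevant families are circles of null-homotopies of one map, and that each arc of the circle misses one of the three thick diagonals. By Stokes' formula, the degree depends only on the order in which the diagonals occur. This order is $1,2,3,1,2,3$ for a hexagonal family and $3,2,1$ for the cube of null-homotopies that defines $\mu$. That proves the theorem, and the invariance of $\mu$ along with it. The definitions and the cube of null-homotopies come from [M], but none of its lemmas is used. There are no bordism arguments, Whitehead products or model links to compute.

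In §2 we turn to the formula for $\beta$ [M; Theorem 3.2]. We cannot prove it as stated: its cohomology class vanishes identically, whereas $\beta$ is non-trivial for $k=2,4,8$. We give a degree formula on the deleted product that holds for all $k\ge2$. The results of [M] on ornaments are not considered here.

**Notation.** A *link map* is a map of a disjoint union under which different components have disjoint images. A *link homotopy* is a homotopy through link maps. A three-component link map is *h-Brunnian* if each pair of its components is link homotopic to an unlink. We write $I=[0,1]$, $\tilde X=X\times X\setminus\Delta$ and $\operatorname{dir}v=v/|v|$. Coefficients are integers unless stated otherwise.

## 1. The triple $\mu$-invariant ($2k-1$ in $3k$)

Let $m\ge2$; for $m=1$ the group containing $\mu^*$ is zero. The map $\pi(x_1,x_2,x_3)=(x_2-x_3,\,x_3-x_1,\,x_1-x_2)$ identifies $(\mathbb R^m)^3$ modulo translations with
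$$V=\{(v_1,v_2,v_3)\in(\mathbb R^m)^3\mid v_1+v_2+v_3=0\}.$$
The complement of the thin diagonal becomes $U=V\setminus0\simeq S^{2m-1}$. The complements of the thick diagonals become $U_i=\{v_i\neq0\}\simeq S^{m-1}$. Put $U_{ij}=U_i\cap U_j$ and $U_{123}=U_1\cap U_2\cap U_3$. For $i\ne j$, the coordinates $(v_i,v_j)$ identify $U_{ij}$ with $(\mathbb R^m\setminus0)^2$.

Let $f\colon X_1\sqcup X_2\sqcup X_3\to\mathbb R^m$ be an h-Brunnian link map of arbitrary polyhedra. Set $Q=X_1\times X_2\times X_3$ and
$$G=(g_1,g_2,g_3)=\pi\circ(f_1\times f_2\times f_3)\colon Q\to U_{123}.$$
Since $f$ is h-Brunnian, each Gauss map $g_i$ is null-homotopic in $\mathbb R^m\setminus0$. Hence $G$ is null-homotopic in each $U_{ij}$.

**Degrees.** We use normalized singular cochains, so a cochain of positive degree pulls back to zero under a constant map. Given a map $H\colon P\times Q\to Y$, a chain $C$ in $P$ and a cochain $a$ on $Y$, let $\int_Ca$ be the cochain $z\mapsto a(H_\#(C\times z))$ on $Q$. Write $\sim$ for equality modulo coboundaries. The formula for $\partial(C\times z)$ gives Stokes' formula
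$$\int_C\delta a=\int_{\partial C}a+(-1)^{\dim C}\,\delta\!\int_Ca\ \sim\ \int_{\partial C}a.$$

Fix a cocycle $\xi$ representing a generator of $H^{2m-1}(U)$. For an oriented 2-sphere $\Sigma$ and a map $H\colon\Sigma\times Q\to U$, put
$$\deg H=\Big[\int_\Sigma\xi\Big]\in H^{2m-3}(Q).$$
If $H$ is constant on some $pt\times Q$, this is the double desuspension of $H^*[\xi]$, which is the class used in [M].

**Hexagonal homotopies and $\mu^*$.** A map $H\colon\partial I^3\times Q\to V$ is a *hexagonal homotopy* of $f$ if

* $H_{(0,0,0)}=G$, and $H_{(1,1,1)}$ is constant;
* the faces $t_i=0$ and $t_i=1$ are mapped into $U_i$, for $i=1,2,3$;
* the six edges containing $(0,0,0)$ or $(1,1,1)$ are mapped into $U_{123}$.

One defines $\mu^*(f)=\deg H$. In [M] the target is $(\mathbb R^m)^3$. This makes no difference: to lift $H$ from $V$, shrink the centre of mass linearly to the origin as $t_1+t_2+t_3$ goes from $0$ to $3$.

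**The definition of $\mu$.** Let $X_i=S^{2k-1}$ and $m=3k$. A *$(123)$-null-homotopy* of $f$ is a generic triple of homotopies $F_i\colon I\times X_i\to\mathbb R^m$, from $f_i$ to points $p_i$, such that the track of $F_i$ misses $f_{i+1}(X_{i+1})$ (indices mod 3). By genericity, $p_i$ lies on neither of the other two tracks. The invariant $\mu(f)$ is the algebraic number of points common to the three tracks, computed for any link map that is link homotopic to $f$ and admits such a triple. Its independence of the choices will be part of Theorem 1.3.

**The class $c(f)$.** Since $H^{2m-1}(U_i)=0$, we can fix cochains $\eta_i$ on $U_i$ with $\delta\eta_i=\xi|_{U_i}$. Then $\eta_j-\eta_i$ is a cocycle of degree $2m-2$ on $U_{ij}$. For $i\neq j$, take a null-homotopy of $G$ in $U_{ij}$, parametrized by an arc $\gamma$, and set
$$c_{ij}=\int_\gamma(\eta_j-\eta_i).$$

**Lemma 1.1.** *Modulo coboundaries, $c_{ij}$ does not depend on the null-homotopy; in particular, $c_{ji}\sim-c_{ij}$. The sum $c_{12}+c_{23}+c_{31}$ is a cocycle, and its class $c(f)\in H^{2m-3}(Q)$ is a link homotopy invariant.*

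*Proof.* Two null-homotopies, parametrized by $\gamma$ and $\gamma'$, glue to a map from the unreduced suspension of $Q$ to $U_{ij}\simeq S^{m-1}\times S^{m-1}$. The group $H^{2m-2}(U_{ij})$ is generated by a product of two classes of positive degree, and such products vanish in a suspension. So $\eta_j-\eta_i$ pulls back to a coboundary $\delta b$, and
$$\int_{\gamma-\gamma'}(\eta_j-\eta_i)\sim\int_{\partial(\gamma-\gamma')}b=0.$$
The last equality holds because the two ends are mapped to the poles of the suspension and $b$ has degree $2m-3>0$.

The rest follows from the identity $(\eta_2-\eta_1)+(\eta_3-\eta_2)+(\eta_1-\eta_3)=0$ on $U_{123}$. By Stokes' formula, $\delta c_{ij}=-G^\#(\eta_j-\eta_i)$, so the sum is a cocycle. A link homotopy yields a homotopy of $G$ in $U_{123}$. Prefixing it to all three null-homotopies leaves the sum unchanged. ∎

**Labelled families.** Let $\Sigma$ be an oriented triangulated 2-sphere with two marked vertices $o,o'$. Let $H\colon\Sigma\times Q\to U$ be a map with $H_o=G$ and $H_{o'}$ constant. Suppose that there are edge paths $\gamma_1,\dots,\gamma_n=\gamma_0$ from $o$ to $o'$, and 2-chains $D_1,\dots,D_n$, such that
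$$\sum_rD_r=[\Sigma],\qquad\partial D_r=\gamma_{r-1}-\gamma_r.$$
We say that $H$ has *labels* $(l_1,\dots,l_n)$ if it maps $(D_r\cup\gamma_{r-1}\cup\gamma_r)\times Q$ into $U_{l_r}$ for each $r$. Here $r$ is taken mod $n$, and consecutive labels are required to differ.

**Lemma 1.2.** *If $H$ has labels $(l_1,\dots,l_n)$, then $\deg H=\big[\sum_rc_{l_rl_{r+1}}\big]$.*

*Proof.* We have
$$\int_\Sigma\xi=\sum_r\int_{D_r}\delta\eta_{l_r}\sim\sum_r\int_{\gamma_{r-1}-\gamma_r}\eta_{l_r}=\sum_r\int_{\gamma_r}(\eta_{l_{r+1}}-\eta_{l_r}).$$
Along $\gamma_r$, the map $H$ is a null-homotopy of $G$ in $U_{l_rl_{r+1}}$. So Lemma 1.1 applies to each term. ∎

**Theorem 1.3** (Melikhov). *Every h-Brunnian link map $f\colon X_1\sqcup X_2\sqcup X_3\to\mathbb R^m$ has a hexagonal homotopy. The class $\mu^*(f)$ does not depend on its choice and is invariant under link homotopy. Whenever $\mu(f)$ is defined, it is independent of the choices made, and $\mu^*(f)=2\mu(f)$.*

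The sign of $\mu^*$ depends on the generator $[\xi]$, which [M] leaves unspecified. We fix it in the proof.

*Proof.* *Existence.* Since $\mathbb R^m\setminus0$ is connected, we can choose null-homotopies $a_i(s)\colon Q\to\mathbb R^m\setminus0$ of the $g_i$ that end at three vectors with sum zero. Then $\sigma=a_1+a_2+a_3$ vanishes for $s=0$ and for $s=1$. For $\lambda$ in the triangle $\Delta^2=\{\lambda_i\ge0,\ \sum\lambda_i=1\}$, put
$$\Phi(s,\lambda)=\big(a_i(s)-\lambda_i\,\sigma(s)\big)_{i=1,2,3}\colon Q\to V.\tag{1}$$
This map equals $G$ for $s=0$, is constant for $s=1$, and takes values in $U_i$ when $\lambda_i=0$. For $T=(t_1,t_2,t_3)\in\partial I^3$, let $H_T=\Phi(s,\lambda)$, where
$$s=\operatorname{median}(t_1,t_2,t_3),\qquad\lambda_i=\frac{t_i(1-t_i)}{\sum_jt_j(1-t_j)}.$$
The point $\lambda$ is undefined only at the vertices of the cube. There $s\in\{0,1\}$ and $\sigma=0$, so $H$ extends continuously. We have $\lambda_i=0$ on the faces $t_i=0,1$. Also $s=0$ on the edges containing $(0,0,0)$, and $s=1$ on those containing $(1,1,1)$. Thus $H$ is hexagonal.

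*The degree of a hexagonal homotopy.* Denote by $abc$ the edge path from $(0,0,0)$ to $(1,1,1)$ that raises $t_a$, then $t_b$, then $t_c$. The six paths and the six faces form a cycle
$$123\xrightarrow{t_1=1}132\xrightarrow{t_2=0}312\xrightarrow{t_3=1}321\xrightarrow{t_1=0}231\xrightarrow{t_2=1}213\xrightarrow{t_3=0}123.\tag{2}$$
The boundary of each face, oriented as part of $\partial I^3$, is the path before it minus the path after it. These two paths lie in the face, apart from one common edge, which contains $(0,0,0)$ or $(1,1,1)$. Hence *any* hexagonal homotopy has labels $(1,2,3,1,2,3)$. By Lemma 1.2,
$$\mu^*(f)=2c(f).$$
By Lemma 1.1, this is a link homotopy invariant.

*Comparison with $\mu$.* Since $c(f)$ is invariant, we may assume that $f$ itself has a $(123)$-null-homotopy. Define $K\colon I^3\times Q\to V$ by
$$K(T,x_1,x_2,x_3)=\pi\big(F_1(t_1,x_1),\,F_2(t_2,x_2),\,F_3(t_3,x_3)\big).$$
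Its third coordinate $F_1-F_2$ is non-zero on the face $t_1=1$, since $p_1$ is not on the track of $F_2$. It is non-zero on the face $t_2=0$, since the track of $F_1$ misses $f_2(X_2)$. These are the first two faces in (2), and their union contains the paths $123$ and $312$. By cyclic symmetry, the next two faces and their bounding paths go into $U_2$, and the last two into $U_1$.

So the restriction $\partial K$ of $K$ to $\partial I^3\times Q$ has labels $(3,2,1)$, and
$$\deg\partial K=[c_{32}+c_{21}+c_{13}]=-c(f).$$
On the other hand, $\deg\partial K\in H^{6k-3}(Q)=\mathbb Z$ counts the zeros of $K$, which are the points common to the three tracks. Thus $\deg\partial K=\pm\mu(f)$, with a sign depending only on orientation conventions. Choose $[\xi]$ so that this sign is minus. Then $\mu(f)=c(f)$ and $\mu^*(f)=2\mu(f)$. ∎

**Removing the factor 2.** The map (1) descends to the suspension of $\Delta^2$, which is a 3-ball. On the boundary sphere, suitably oriented, it has labels $(1,2,3)$. Its degree there is therefore $c(f)$, which is $\mu(f)$ itself when the latter is defined.

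The zeros of $\Phi$ are the solutions of $a_i=\lambda_i\sigma$, $i=1,2,3$. A solution $\lambda$ exists exactly when $a_1,a_2,a_3$ point in the same direction, and then it is unique. So, up to an overall sign, *$\mu(f)$ is the algebraic number of points of $I\times Q$ at which the null-homotopies $\operatorname{dir}a_i$ of the three Gauss maps coincide.*

## 2. The $\beta$-invariant ($2k-2$ in $3k-2$)

Let $k\ge2$ and $m=3k-2$. Let $D$ be the unit ball of $\mathbb R^{2k-1}\subset\mathbb R^m$, and put $X=\partial D$ and $X_0=S^{2k-2}$. We consider link maps $f=f_0\sqcup f_*\colon X_0\sqcup X\to\mathbb R^m$.

**The definition of $\beta$.** Every map $D\to\mathbb R^m$ can be uniformly approximated by immersions [Hi]. So after a link homotopy, $f$ is generic and $f_*$ extends to a generic immersion $h\colon D\to\mathbb R^m$. Following [Ko1] and [M; §3], $\beta(f)$ is the number of pairs $(x,\{y,z\})$ with $y\ne z$ and $f_0(x)=h(y)=h(z)$. They are counted mod 2 for even $k$, and with signs for odd $k$. Koschorke showed that $\beta$ is non-trivial precisely for $k=2,4,8$ ([Ko1; Theorem 4.8], as quoted in [M]).

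**The class $\beta^*$.** Consider the map
$$\phi\colon X_0\times X\times X\to S^{m-1}\times S^{m-1},\qquad\phi(x,y,z)=\big(\operatorname{dir}(f_*(y)-f_0(x)),\ \operatorname{dir}(f_*(z)-f_0(x))\big).$$
It commutes with the involutions $\tau$ that exchange the last two factors. In [M], $\beta^*(f)$ is the pullback under $\phi$ of a generator of the equivariant cohomology of the target in degree $2m-2$, with coefficients twisted by $\varepsilon=(-1)^{k-1}$. The groups listed there are those of the complex of cochains $a$ with $\tau^\#a=\varepsilon a$. Theorem 3.2 of [M] asserts that $\beta^*=\beta$.

**Proposition 2.1.** *$\beta^*(f)=0$ for every $f$. Hence the identity $\beta^*=\beta$ holds for $k\ne2,4,8$ and fails for $k=2,4,8$.*

*Proof.* In a sufficiently subdivided invariant triangulation of $S^{m-1}\times S^{m-1}$, the involution permutes the top simplices freely. So every equivariant class of top degree is the image of an ordinary class under the transfer $a\mapsto a+\varepsilon\tau^\#a$. The transfer commutes with $\phi^*$. The ordinary top class is a product of two classes of degree $3k-3$, and $\phi^*$ kills these because $H^{3k-3}\big((S^{2k-2})^3\big)=0$. ∎

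Reading the definition in Borel cohomology does not help. For even $k$, the group containing $\beta^*$ is then zero, by the Serre spectral sequence and the vanishing of $H^{\mathrm{even}}(\mathbb Z/2;\mathbb Z)$ for the sign action.

To count unordered pairs $\{y,z\}$, one needs the preimage of a *fixed* point of the involution, and one must keep that preimage away from the diagonal $y=z$. We now arrange this. The equivariant counting of double points is a standard device; see [CR].

**Equivariant degree.** Let $N$ be an oriented $2m$-manifold with a free orientation-reversing involution. Let $F\colon N\to\mathbb R^m\times\mathbb R^m$ have compact zero set and be equivariant with respect to the exchange of factors. Let $e(F)$ be the number of orbits of zeros of a generic equivariant approximation of $F$.

The exchange has determinant $(-1)^k$. So for odd $k$ the two zeros of an orbit have the same sign, and we count with signs. For even $k$ we count mod 2. Thus $e(F)$ is the relative Euler number of a section of a vector bundle over the quotient of $N$. It depends only on $F$ near its zeros, and it is preserved by equivariant homotopies whose zeros stay in a compact set.

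**A degree formula for $\beta$.** Let $w\colon\tilde X\to S^{m-1}$ satisfy $w(z,y)=-w(y,z)$. On $X_0\times\tilde X\times(0,\infty)^2$, with the involution $(y,s)\leftrightarrow(z,t)$, define
$$\Gamma_w(x,y,z,s,t)=\big(f_*(y)-f_0(x)+s\,w(y,z),\ \ f_*(z)-f_0(x)+t\,w(z,y)\big).$$
Let $d>0$ be the distance between the two components. At a zero of $\Gamma_w$, the numbers $s=|f_*(y)-f_0(x)|$ and $t=|f_*(z)-f_0(x)|$ are bounded and at least $d$. Moreover $|f_*(y)-f_*(z)|=s+t\ge2d$, which bounds $|y-z|$ from below. So the zeros lie in a compact set, uniformly in $w$ and along any link homotopy.

Hence $e(\Gamma_w)$ is invariant under link homotopy of $f$ and under antisymmetric homotopy of $w$. Set
$$\beta^\sharp(f)=e(\Gamma_{w_0}),\qquad\text{where }w_0(y,z)=\operatorname{dir}(y-z).$$
As in §1, this number counts the coincidences of three directions, namely
$$\operatorname{dir}\big(f_0(x)-f_*(y)\big),\qquad\operatorname{dir}\big(f_*(z)-f_0(x)\big),\qquad\operatorname{dir}(y-z).$$

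**Theorem 2.2.** *$\beta^\sharp(f)=\beta(f)$. In particular, $\beta(f)$ does not depend on $h$ and is a link homotopy invariant.*

*Proof.* For distinct $y,z\in D$, put
$$w(y,z)=\operatorname{dir}\,dh_{(y+z)/2}(y-z).$$
This map is antisymmetrically homotopic to $w_0$. Indeed, move the point $(y+z)/2$ linearly to $0$, and then join $dh_0$ to the inclusion $\mathbb R^{2k-1}\subset\mathbb R^m$ through linear injections, using $2k-1<m$. Hence $\beta^\sharp(f)=e(\Gamma_w)$. Since $h$ is an immersion, there is a $\rho>0$ such that
$$\langle h(y)-h(z),\,w(y,z)\rangle>0\quad\text{for }0<|y-z|<\rho.\tag{3}$$

For $\lambda\ge0$, $x\in X_0$ and distinct $y,z\in\operatorname{Int}D$, let
$$F_\lambda(x,y,z)=\big(h(y)-f_0(x)+\lambda(1-|y|)\,w(y,z),\ \ h(z)-f_0(x)+\lambda(1-|z|)\,w(z,y)\big).$$
By definition, $e(F_0)=\beta(f)$. Subtracting the two components and using (3), we see that every zero has $|y-z|\ge\rho$. The same holds for the zeros of $\Gamma_w$.

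The formula for $F_\lambda$ extends continuously to $|y|=1$ and to $|z|=1$. It has no zeros there, because $f$ is a link map. So for bounded $\lambda$ the zeros stay in a compact set, and $e(F_\lambda)=\beta(f)$ for all $\lambda$.

Now let $\lambda$ be large, and use the collar coordinates
$$y=(1-s/\lambda)\,\bar y,\qquad z=(1-t/\lambda)\,\bar z,\qquad\bar y,\bar z\in X.$$
Let $R$ be an upper bound for $|h-f_0|$ on $X_0\times D$. At a zero of $F_\lambda$ we have $s=|h(y)-f_0(x)|\le R$, and likewise $t\le R$. So $y$ and $z$ are within $R/\lambda$ of $X$. For large $\lambda$, this gives $s,t\ge d/2$ and $|\bar y-\bar z|\ge\rho/2$.

Thus the zeros of $F_\lambda$, as well as those of $\Gamma_w$, lie in a fixed compact subset of the interior of the compact set
$$\{\,|\bar y-\bar z|\ge\rho/4,\quad d/4\le s,t\le2R\,\}.$$
On this set $F_\lambda$ converges uniformly to $\Gamma_w$ as $\lambda\to\infty$. Therefore $e(\Gamma_w)=e(F_\lambda)=\beta(f)$. ∎
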